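\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,url}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{examples}[thm]{Examples}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ninf}{\N_\infty}
\newcommand{\e}{\varepsilon}
\newcommand{\LPO}{\mathrm{LPO}}
\newcommand{\WLPO}{\mathrm{WLPO}}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Abs}{\mathrm{Abs}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\yon}{\mathbf{y}}

\begin{document}

\title[Bernstein's division theorem]{Bernstein's division theorem in
  constructive mathematics}
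\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  By \emph{division by $n$} we mean the statement that any two sets
  $X$ and $Y$ with $X \times n \cong Y \times n$ are in bijection. This
  is a theorem of classical set theory without choice, and it is known
  to be constructively unprovable for $n=2$. We determine its place
  among the principles of omniscience. For every $n \ge 2$, division by
  $n$ follows from the limited principle of omniscience (LPO) and
  implies the weak limited principle of omniscience (WLPO). Hence,
  unlike the Cantor--Bernstein theorem, it doesn't imply excluded
  middle, and under Markov's principle it is equivalent to LPO. The
  proofs don't use countable choice. We also show that neither
  implication can be reversed, by constructing two Grothendieck
  toposes, the second of which relies on a theorem of Borel
  combinatorics.
\end{abstract}

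\maketitle

\section{Introduction}

\noindent
One of the oldest problems of cardinal arithmetic is the following:
\begin{quote}
  \em Given sets $X$ and $Y$ and a bijection between $n$ copies of $X$
  and $n$ copies of $Y$, construct a bijection between $X$ and $Y$.
\end{quote}
With the axiom of choice this is easy. The interest of the problem
comes from the fact, which goes back to Bernstein for $n=2$ and to
Lindenbaum and Tarski in general, that it can be solved without choice,
by an explicit definition. But the definitions proceed by cases on
undecidable conditions, and Swan~\cite{swan} showed that some use of
classical logic is unavoidable, by exhibiting toposes in which division
by two fails.

This leaves open how much classical logic is needed, which is the
problem we address. The obvious candidate for an answer is full
excluded middle. The other basic choice-free theorem about cardinals,
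that of Cantor and Bernstein, does imply excluded
middle~\cite{pradic:brown}, and division likewise speaks of completely
arbitrary sets, whose equality relations can encode any proposition.

It turns out that division is much weaker. Writing $\Div_n$ for
division by~$n$, we prove that, for every $n \ge 2$,
\[
  \LPO \implies \Div_n \implies \WLPO,
\]
and that both implications are strict. Here $\LPO$ says that every
binary sequence either has a term equal to~$1$ or is constantly~$0$,
and $\WLPO$ says that every binary sequence either is or isn't
constantly~$0$.

For the first implication we check that a known division algorithm can
be run without ever comparing two elements of the given sets
(Section~\ref{upper}). The second one is harder, because the bijection
$X \cong Y$ that we are given needn't have anything to do with the
bijection $X \times n \cong Y \times n$. We build sets whose equality
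relations carry the structure of a family of rays converging to a line.
Any bijection between them either respects this structure or decides
the proposition we are interested in. A count modulo~$n$ shows that one
which respects the structure must be discontinuous, and a search of the
one-point compactification of the natural numbers combines these
alternatives into a single decision (Section~\ref{lower}).

Under Markov's principle, $\LPO$ and $\WLPO$ coincide, and so the three
statements are equivalent. In its absence they are all different
(Section~\ref{strict}). In Section~\ref{background} we collect the
results we rely on, and in Section~\ref{definitions} we formulate the
principles under study. Section~\ref{technical} lists some questions
that we don't answer, and Section~\ref{conclusion} discusses what the
results say about the role of choice in Bernstein's theorem.

\medskip
\paragraph{\bf Related work.}
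Division by two is due to Bernstein~\cite{bernstein}, with a later
proof by Sierpi\'nski~\cite{sierpinski}. Division by~$n$ was announced
by Lindenbaum and Tarski in 1926, and a proof was published by
Tarski~\cite{tarski}; see Doyle and Conway~\cite{doyle:conway} for the
history. The algorithm of Section~\ref{upper} is a variant of that of
Doyle and Qiu~\cite{doyle:qiu}, and only its constructive analysis is
ours. The closest earlier results are the unprovability theorem of
Swan~\cite{swan} and the theorem of Pradic and
Brown~\cite{pradic:brown} mentioned above. Like Pradic and Brown, we
extract a decision from a bijection by means of the selection
functional for the one-point compactification of~$\N$. This functional
is given by Escard\'o~\cite{escardo:exhaustible}, who traces it to an
exercise attributed to Kreisel, and it is shown to work constructively
in~\cite{escardo:omniscient}. The derivation of omniscience from
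discontinuity goes back to Grilliot~\cite{grilliot} and
Ishihara~\cite{ishihara}, and our Lemma~\ref{search} is a variation of
the choice-free form of this argument in~\cite{escardo:continuity}.
Objects that absorb two copies of another object but not one were found
among compact spaces and Boolean algebras by Kinoshita~\cite{kinoshita}
and Hanf~\cite{hanf}, and the device of identifying two points
precisely when a proposition holds is familiar from Diaconescu's
theorem~\cite{diaconescu}. The combinatorial ingredient of our second
topos is a theorem of Marks~\cite{marks}.

\section{Background} \label{background}

Only Sections~\ref{setting} and~\ref{omniscience} are needed for the
proofs of the two implications. The remaining material is used to show
that they are strict.

\subsection{Constructive setting} \label{setting}

In Sections~\ref{definitions}--\ref{lower} we reason with
intuitionistic logic. We use the natural numbers, finite sums and
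products, function sets, subsets, quotients and unique choice, but no
other choice principle. The arguments can thus be read in the set
theories CZF and IZF, or in any topos with a natural numbers object. A
proposition $P$ is \emph{decidable} if $P \vee \neg P$, and a subset is
decidable if membership in it is. We identify a natural number $n$ with
$\{0,\dots,n-1\}$, we write $+$ for disjoint union, and $X \cong Y$
means that there is a bijection from $X$ to~$Y$.

\subsection{Principles of omniscience} \label{omniscience}

Let $\Ninf$ be the set of non-decreasing binary sequences. For
$t \in \Ninf$ and $i \in \N$ we write $t \le i$ to mean $t_i = 1$. Thus
an element $t$ can be specified by a decidable condition
``$t \le i$'' that is upward closed in~$i$. We identify $m \in \N$ with
the sequence $0^m 1^\omega$, we call such elements \emph{finite}, and
we write $\infty$ for~$0^\omega$. For any integer~$m$, the relations
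$t \le m$, $m \le t$ and $t = m$ are decidable, and $t \le m$ implies
that $t$ is finite. Prefixing $m$ zeros gives a bijection
$t \mapsto t+m$ from $\Ninf$ to $\{t \mid t \ge m\}$.

An element is equal to $\infty$ iff it isn't finite. In particular,
$\neg\neg(t=\infty)$ implies $t=\infty$. The limited principle of
omniscience, its weak form, and Markov's
principle~\cite{bridges:richman} can be stated as follows:
\begin{enumerate}
\item[] $\LPO$: every $t \in \Ninf$ is finite or equal to $\infty$.
\item[] $\WLPO$: for every $t \in \Ninf$, either $t=\infty$ or
  $t \ne \infty$.
\item[] $\MP$: every $t \in \Ninf$ with $t \ne \infty$ is finite.
\end{enumerate}
Clearly $\LPO$ is equivalent to the conjunction of $\WLPO$ and $\MP$.

\subsection{Glued toposes} \label{gluing}

When discussing models we work in ZFC. Let $\EE$ be a Grothendieck
topos and let $F \colon \EE \to \Set$ be an accessible functor that
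preserves finite limits. The \emph{gluing} $\GG$ of $F$ has as objects
the triples $(R,A,\pi)$, where $R$ is a set, $A$ is an object of $\EE$
and $\pi \colon R \to FA$ is a function. A morphism
$(R,A,\pi) \to (R',A',\pi')$ is a pair of maps $v \colon R \to R'$ and
$h \colon A \to A'$ with $\pi' \circ v = Fh \circ \pi$. We need the
following standard facts (see \cite[IV.9]{sga} and~\cite{wraith}):
\begin{enumerate}
\item $\GG$ is a Grothendieck topos, whose finite limits and colimits
  are calculated componentwise.
\item The projection $\GG \to \EE$ is a logical functor.
\item This projection has a right adjoint, given by
  $j_*A=(FA,A,\mathrm{id})$.
\end{enumerate}

\subsection{Matchings} \label{matchings}

A \emph{perfect matching} in a graph is a set of edges containing
exactly one edge at each vertex. We allow multiple edges. The following
theorem of ZFC holds for graphs of any cardinality.

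\begin{thm}[K\H{o}nig and Valk\'o~\cite{konig:valko}] \label{konig}
  For finite $n \ge 1$, every $n$-regular bipartite graph has a perfect
  matching.
\end{thm}

Its Borel version fails. For a countable group $G$, let
$\operatorname{Free}(\N^G)$ be the standard Borel space of those points
of $\N^G$ that have trivial stabilizer under the shift action. We use
the following immediate consequence of the main theorem
of~\cite{marks}.

\begin{thm}[Marks] \label{marks}
  Let $\Gamma * \Delta$ be the free product of two countable groups.
  Every Borel subset of $\operatorname{Free}(\N^{\Gamma * \Delta})$
  either contains a $\Gamma$-orbit or is disjoint from some
  $\Delta$-orbit.
\end{thm}

\section{Division and absorption} \label{definitions}

From now on $n$ is a natural number with $n \ge 2$.

\begin{defi} \leavevmode
  \begin{enumerate}
  \item \emph{Division by $n$}, written $\Div_n$, is the statement that
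    for all sets $X$ and~$Y$,
    \[ X \times n \cong Y \times n \implies X \cong Y. \]
  \item The \emph{absorption law} $\Abs_n$ is the statement that for
    all sets $A$ and~$B$,
    \[ A \cong A + B \times n \implies A \cong A + B. \]
  \end{enumerate}
\end{defi}

In both cases the conclusion asserts the mere existence of a bijection,
with no requirement that it be related to the given one. Accordingly,
$\Div_n$ holds in a topos iff, whenever $X$ and $Y$ are objects of a
slice with $X \times n \cong Y \times n$, the object $\Iso(X,Y)$ of
isomorphisms covers the terminal object of that slice. For sheaves on a
space it is enough to consider slices over open sets, and the
conclusion then says that $X$ and $Y$ are locally isomorphic.

\begin{lem} \label{div:abs}
  $\Div_n$ implies $\Abs_n$.
\end{lem}
\begin{proof}
  If $A \cong A + B \times n$ then
  $(A+B) \times n \cong A \times (n-1) + (A + B \times n)
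  \cong A \times n$.
\end{proof}

\section{Division from omniscience} \label{upper}

We say that an injection is \emph{complemented} if its image is
decidable. The plan is to divide complemented injections, removing one
copy at a time, and then to recover a bijection from two injections.
The sets involved needn't have decidable equality, and so all case
distinctions have to be made on indices in~$n$, on membership in
images, or on sequences of such observations.

\begin{lem} \label{bounded}
  Assume $\LPO$ and let $k \in \N$. Any decidable subset of $\N$ with
  at most $k$ elements is bounded.
\end{lem}
\begin{proof}
  By induction on $k$. By $\LPO$, the set is empty or has an
  element~$m$. In the second case $k>0$, and at most $k-1$ of its
  elements are above~$m$.
\end{proof}

The following procedure is adapted from~\cite{doyle:qiu}.

\begin{lem} \label{remove}
  Assume $\LPO$. If there is a complemented injection
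  $X \times n \to Y \times n$, then there is a complemented injection
  $X \times (n-1) \to Y \times (n-1)$.
\end{lem}
\begin{proof}
  Call the elements of $X \times n$ \emph{slots} and those of
  $Y \times n$ \emph{cards}. A slot $(x,i)$ is \emph{first} if $i=0$. A
  card $(y,j)$ is \emph{black} if $j=0$ and \emph{white} otherwise. A
  \emph{deal} is a complemented injection $\varphi$ from slots to
  cards, and the cards in its image are said to be dealt. We define two
  operations on deals.

  \medskip\noindent\emph{Tidying.} For each $x$ such that
  $\varphi(x,0)$ is white and some $\varphi(x,i)$ is black, take the
  least such $i$ and exchange the contents of $(x,0)$ and $(x,i)$. This
  composes $\varphi$ with an involution of $X \times n$, and hence
  gives a deal.

  \medskip\noindent\emph{Trading.} Whenever $\varphi(x,0)=(y,0)$ and
  $j \ne 0$ and $\varphi(x,j)$ is black, pair the black card
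  $\varphi(x,j)$ with the white card $(y,j)$. By injectivity
  of~$\varphi$, either card of a pair determines $x$ and $j$, and hence
  the other card. Moreover, it is decidable whether a card is paired.
  For a black card, ask whether it is dealt to a slot $(x,j)$ with
  $j \ne 0$, and if so whether $\varphi(x,0)$ is black. For a white
  card $(y,j)$, ask whether $(y,0)$ is dealt to a first slot $(x,0)$,
  and if so whether $\varphi(x,j)$ is black. So there is an involution
  $\tau$ of $Y \times n$ that exchanges the paired cards and fixes the
  others. The new deal is $\tau \circ \varphi$.

  \medskip
  Starting from the given injection, tidy and trade alternately, to get
  a sequence of deals. It is decidable whether a given card is moved at
  a given step, and we have the following.
  \begin{enumerate}
  \item[(a)] A black card in a first slot is never moved, as neither
    operation applies to it. Hence tidying acts at most once on the
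    slots of any given~$x$.
  \item[(b)] A white card $(y,j)$ that has been traded is never moved
    again. In fact, it then occupies the slot $(x,j)$, where $(x,0)$
    holds $(y,0)$. By~(a), tidying no longer acts on~$x$, and a further
    trade of $(y,j)$ would require the content of $(x,j)$ to be black.
  \item[(c)] A white card is moved at most twice. Tidying can only take
    it from a first slot to a non-first slot, after which only a trade
    can move it, and then (b) applies.
  \item[(d)] The content of a non-first slot changes at most five
    times. Every change reverses the colour of the content, and the slot
    loses a black card at most once by tidying, by~(a), and at most
    once by trading, by~(b).
  \item[(e)] A black card that occupies a non-first slot $(x,j)$ just
    before a tidying step is removed from it by that step or by the next
    trade, because $(x,0)$ holds a black card after the tidying step.
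  \end{enumerate}
  By (d) and Lemma~\ref{bounded}, each non-first slot has an eventual
  content, which is white by~(e). This defines a function $\psi$ from
  non-first slots to white cards. It is injective, because any two
  slots have reached their eventual contents in some deal of the
  sequence. By (c) and Lemma~\ref{bounded}, for each white card there
  is a step after which it is never moved. The card is in the image of
  $\psi$ iff it is then dealt to a non-first slot, which is decidable.
  So $\psi$ is complemented.
\end{proof}

\begin{lem} \label{cb}
  Assume $\LPO$. If there are complemented injections
  $f \colon X \to Y$ and $g \colon Y \to X$ then $X \cong Y$.
\end{lem}
\begin{proof}
  The usual back-and-forth proof applies. Starting from any element of
  $X+Y$, take preimages under $f$ and $g$ for as long as they exist. It
  is decidable whether this process has stopped by a given step. Hence,
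  by $\LPO$, the subsets $X_0 \subseteq X$ and $Y_0 \subseteq Y$ of
  elements for which it stops in~$Y$ are decidable. The map $g$
  restricts to a bijection $Y_0 \to X_0$, and $f$ restricts to a
  bijection $X \setminus X_0 \to Y \setminus Y_0$.
\end{proof}

\begin{thm} \label{thm:upper}
  $\LPO$ implies $\Div_n$.
\end{thm}
\begin{proof}
  A bijection $X \times n \to Y \times n$ and its inverse are
  complemented injections. Apply Lemma~\ref{remove} to each of them
  $n-1$ times, and then apply Lemma~\ref{cb}.
\end{proof}

\section{Omniscience from division} \label{lower}

We now show that the absorption law already implies $\WLPO$. Throughout
this section we fix $\alpha \in \Ninf$, and we write
\[
  P \text{ for the proposition } \alpha = \infty,
  \qquad\qquad
  D \text{ for the proposition } P \vee \neg P.
\]
Our goal is to prove $D$. Most intermediate statements have the form
``$D$ or \dots''. Finitely many such statements can be used together by
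case analysis, but infinitely many can't, and we deal with this
difficulty first.

\subsection{A search lemma}

The first condition of the following lemma separates a set $S$ of
numbers from the point~$\infty$, and the second one says, unless $D$
holds, that $S$ accumulates at~$\infty$. For $t \in \Ninf$, the formula
$t \notin S$ means that $t$ is different from every element of~$S$.

\begin{lem} \label{search}
  Let $S \subseteq \N$ be a decidable set such that
  \begin{enumerate}
  \item for every $t \in \Ninf$, either $t \ne \infty$ or $t \notin S$,
    and
  \item for every $N \in \N$, either $D$ holds or $S$ has an element
    $t \ge N$.
  \end{enumerate}
  Then $D$ holds.
\end{lem}

The idea is to search for an element of $S$ above~$\alpha$. The danger
is that $S$ may run out before $\alpha$ is reached. But we can see this
coming one step in advance, and at that moment $D$ becomes available
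and tells us whether to stop.

\begin{proof}
  By (2), we may assume that $S$ has an element. For $u \in \Ninf$,
  define $\e(u) \in \Ninf$ by
  \[
    \e(u) \le i \iff \exists j \le i.\; j \in S \wedge u \le j.
  \]
  This is the selection functional of~\cite{escardo:exhaustible},
  applied to the elements of $S$ above~$u$. We have $\e(\infty)=\infty$
  and $\e(0) \ne \infty$, and if $\e(u)$ is finite then it belongs
  to~$S$. Hence (1), applied to $t=\e(u)$, shows that
  \[
    (\dagger) \qquad
    \text{$\e(u)=\infty$ is decidable, for every $u \in \Ninf$.}
  \]
  For $N \in \N$, let $C_N$ be the proposition
  $\e(N+1)=\infty \wedge \neg P$. Its first conjunct is decidable
  by~$(\dagger)$. If that conjunct holds, then $S$ has no element
  above~$N$, and so $D$ holds by~(2), which decides the second
  conjunct. Hence $C_N$ is decidable, and we can define $u \in \Ninf$
  by
  \[
    u \le i \iff \exists N \le i.\; \alpha \le N \vee C_N.
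  \]
  If $P$ holds, then $u=\infty$ and so $\e(u)=\infty$. If $\alpha$ is
  finite, then $\neg P$ holds and $u$ is a finite number~$N$, and we
  claim that $\e(u) \ne \infty$. This is known for $N=0$. For $N>0$,
  the proposition $C_{N-1}$ is false by definition of~$u$, and hence,
  because $\neg P$ holds, $\e(N) \ne \infty$.

  Now apply $(\dagger)$ to~$u$. If $\e(u) \ne \infty$ then $\neg P$. If
  $\e(u)=\infty$ then $\alpha$ isn't finite, and so $P$ holds.
\end{proof}

\subsection{A family of rays}

We arrange copies of the ray $\{\dots,-2,-1,0\}$ in rows indexed by
$\Ninf$. The end of the ray advances by six positions after every $n$
rows, so that the row at infinity is a whole line. Consecutive points
of a row are identified, alternately, if $P$ holds and if $\neg P$
holds. (The number six is even, and is large enough for these
identifications not to blur the position of the end.)

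\begin{defi} \leavevmode
  \begin{enumerate}
  \item A \emph{point} is a pair $(t,x) \in \Ninf \times \Z$ with
    $n \lceil x/6 \rceil \le t$. We call $t$ its \emph{row} and $x$ its
    \emph{coordinate}.
  \item Two points of the form $(t,x)$ and $(t,x+1)$ are
    \emph{neighbours} of each other, of \emph{even kind} or \emph{odd
    kind} according to the parity of~$x$.
  \item For points $a$ and $b$, we write $a \sim b$ if $a=b$, or they
    are neighbours of even kind and $P$ holds, or they are neighbours
    of odd kind and $\neg P$ holds.
  \end{enumerate}
\end{defi}

It is decidable whether a pair is a point. Every $(t,0)$ is a point,
and if $(t,x)$ is a point then so is $(t,x-1)$. For finite~$t$, the
pair $(t,x)$ is a point iff $x \le e_t$, where
\[
  e_t = 6 \lfloor t/n \rfloor.
\]
A point has at most one neighbour of each kind, and $P$ and $\neg P$
can't both hold. Hence $\sim$ is an equivalence relation. We denote the
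class of a point $a=(t,x)$ by $[a]$ or $[t,x]$. Any two representatives
of a class have the same row, and their coordinates differ by at
most~$1$.

\begin{defi}
  For $m \in \N$, let $A_m$ be the set of classes of points with row
  $t \ge m$, and let $B$ be the set of classes of points with row~$0$.
\end{defi}

\begin{lem} \label{absorbs}
  $A_0 \cong A_1 + B$ and $A_1 \cong A_1 + B \times n$.
\end{lem}
\begin{proof}
  Translation of coordinates by an even number preserves the kinds of
  neighbours. So translation by $e_m$ identifies $B$ with the set of
  classes in row~$m$, and hence $A_m \cong A_{m+1} + B$, because $t=m$
  is decidable. Similarly, the map $(t,x) \mapsto (t+n,x+6)$ induces a
  bijection $A_m \to A_{m+n}$. Therefore
  $A_1 \cong A_{n+1} + B \times n \cong A_1 + B \times n$.
\end{proof}

\subsection{Rigidity of the finite rows}

A bijection preserves the truth values of equations, and in the sets
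$A_m$ these record the neighbour relation.

\begin{lem} \label{neighbours}
  Let $f \colon A_m \to A_{m'}$ be a bijection, let $a$ and $b$ be
  neighbours, and suppose that $f[a]=[a']$ for a point $a'$ whose row
  is finite. Then either $D$ holds, or $f[b]=[b']$ for a neighbour $b'$
  of $a'$ of the same kind.
\end{lem}
\begin{proof}
  Let $Q$ be $P$ if $a$ and $b$ are neighbours of even kind and
  $\neg P$ otherwise, and let $b'$ be any representative of $f[b]$. By
  injectivity of~$f$,
  \[
    a' \sim b' \iff a \sim b \iff Q.
  \]
  Because the row of $a'$ is finite, it is decidable whether $b'$ has
  the same row, and so one of the following four cases holds. If
  $a'=b'$, then $Q$ holds, and hence so does~$D$. If $a'$ and $b'$ are
  neither equal nor neighbours, then $\neg Q$ holds, and hence so does
  $D$, because $\neg\neg P$ implies~$P$. If they are neighbours of the
  other kind, then $P \iff \neg P$, which is absurd. The remaining case
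  is the desired conclusion.
\end{proof}

\begin{defi}
  Given a bijection $f \colon A_m \to A_{m'}$, we say that natural
  numbers $t \ge m$ and $s \ge m'$ form a \emph{matched pair} $(t,s)$
  if
  \[
    f[t,e_t]=[s,e_s] \qquad\text{and}\qquad f[t,0]=[s,e_s-e_t].
  \]
\end{defi}

By the first equation, each member of a matched pair determines the
other.

\begin{lem} \label{rows}
  Let $f \colon A_m \to A_{m'}$ be a bijection.
  \begin{enumerate}
  \item For every finite $t \ge m$, either $D$ holds or there is a
    matched pair $(t,s)$.
  \item For every finite $s \ge m'$, either $D$ holds or there is a
    matched pair $(t,s)$.
  \end{enumerate}
\end{lem}
\begin{proof}
  (1): Let $(s,y)$ be a representative of $f[t,e_t]$. Suppose first
  that $(s,y+1)$ is a point, so that $(s,y)$ has neighbours of both
  kinds. As $t$ is finite, Lemma~\ref{neighbours} applies to $f^{-1}$
  and shows that either $D$ holds or $(t,e_t)$ has neighbours of both
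  kinds. But $(t,e_t)$ has only one neighbour, and so $D$ holds.

  If $(s,y+1)$ isn't a point, then $s$ is finite and $y=e_s$. We show
  by induction on $i \in \N$ that
  \[
    \text{$D$ holds} \quad\text{or}\quad f[t,e_t-i]=[s,e_s-i].
  \]
  The case $i=0$ has just been established. Because $e_t$ and $e_s$ are
  even, the kind of the neighbours $(t,e_t-i)$ and $(t,e_t-i-1)$ is the
  same as that of $(s,e_s-i)$ and $(s,e_s-i-1)$. So the induction step
  follows from Lemma~\ref{neighbours} and the uniqueness of neighbours
  of a given kind. To conclude, take $i=e_t$.

  \medskip
  (2): By (1) applied to $f^{-1}$, either $D$ holds or
  $f[t,e_t]=[s,e_s]$ for some finite~$t$. In the second case, by (1)
  applied to~$f$, either $D$ holds or there is a matched pair $(t,s')$,
  and then $[s',e_{s'}]=[s,e_s]$ gives $s'=s$.
\end{proof}

\subsection{Counting the rows}

If a bijection $A_0 \to A_1$ translated all sufficiently late rows by
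the same amount, it would send blocks of $n$ rows to blocks of $n$
rows, and the extra row of $A_0$ would have nowhere to go. So the
amount of translation can't converge to its value at infinity, and this
provides the set required by Lemma~\ref{search}.

\begin{prop} \label{main}
  If $A_0 \cong A_1$ then $D$ holds.
\end{prop}
\begin{proof}
  Let $f \colon A_0 \to A_1$ be a bijection. Let $z$ be the coordinate
  of some representative of $f[\infty,0]$, take $k \in \Z$ with
  $|z-6k| \le 3$, and define
  \begin{align*}
    J &= \{ y \in \Z \mid 6k-4 \le y \le 6k+4 \}, \\
    S &= \{ t \in \N \mid
      \text{no representative of $f[t,0]$ has its coordinate in $J$}\}.
  \end{align*}
  If $(t,s)$ is a matched pair, then $f[t,0]$ has a representative
  whose coordinate $e_s-e_t$ is a multiple of~$6$, and the coordinate
  of any other representative differs from this by at most~$1$. Hence
  \[
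    (\ddagger) \qquad
    t \in S \iff \lfloor s/n \rfloor - \lfloor t/n \rfloor \ne k
    \qquad \text{for every matched pair $(t,s)$.}
  \]
  We check the hypotheses of Lemma~\ref{search}.

  \medskip\noindent\emph{The set $S$ is decidable.} Given $t \in \N$,
  apply Lemma~\ref{rows}. If there is a matched pair $(t,s)$, use
  $(\ddagger)$. If $D$ holds, then from any representative of $f[t,0]$
  we can list all of them and inspect their coordinates.

  \medskip\noindent\emph{Condition (1).} Let $t \in \Ninf$ and let $y$
  be the coordinate of a representative of $f[t,0]$. If $y \in J$ then
  $t \notin S$. Otherwise $|y-z| \ge 2$, so that
  $f[t,0] \ne f[\infty,0]$ and hence $t \ne \infty$.

  \medskip\noindent\emph{Condition (2).} Let $N \in \N$. We invoke
  Lemma~\ref{rows} finitely many times, and we may assume that it
  produces a matched pair each time, as otherwise $D$ holds. First get
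  matched pairs $(t,s)$ for all $t<N$. Then take $q \in \N$ with
  $q+k \ge 1$ so large that all these pairs belong to $T \times T'$,
  where
  \[
    T = \{ t \in \N \mid t < nq \}, \qquad
    T' = \{ s \in \N \mid 1 \le s < n(q+k) \}.
  \]
  Next get a matched pair for each $t \in T$ and for each $s \in T'$.
  The sets $T$ and $T'$ have $nq$ and $n(q+k)-1$ elements, and these
  numbers are different because $n \ge 2$. Since matching is
  one-to-one, one of these finitely many pairs $(t,s)$ must satisfy
  exactly one of the conditions $t \in T$ and $s \in T'$. That is,
  exactly one of
  \[
    \lfloor t/n \rfloor < q \qquad\text{and}\qquad
    \lfloor s/n \rfloor < q+k
  \]
  holds, and so $t \in S$ by $(\ddagger)$. Finally $t \ge N$, because
  the matched pairs with $t<N$ satisfy both conditions.
\end{proof}

\begin{thm} \label{thm:lower}
  $\Abs_n$ implies $\WLPO$, and hence so does $\Div_n$.
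\end{thm}
\begin{proof}
  By Lemma~\ref{absorbs} and $\Abs_n$ we have
  $A_1 \cong A_1 + B \cong A_0$. By Proposition~\ref{main}, either
  $\alpha=\infty$ or $\alpha \ne \infty$, and $\alpha$ was arbitrary.
  The second claim follows by Lemma~\ref{div:abs}.
\end{proof}

Combining this with Theorem~\ref{thm:upper}, we get:

\begin{cor} \label{markov}
  $\LPO$ is equivalent to the conjunction of $\Div_n$ and $\MP$. In
  particular, under Markov's principle, the statements $\Div_n$ and
  $\Abs_n$ for $n \ge 2$ are all equivalent to $\LPO$.
\end{cor}

\begin{examples} \leavevmode
  \begin{enumerate}
  \item In sheaves on the real line, $\LPO$ holds, because continuous
    maps from intervals to the Cantor space are constant. So division by
    every $n$ holds there, although excluded middle fails, as does its
    weak form $\neg Q \vee \neg\neg Q$.
  \item Church's thesis and Brouwer's continuity principle each refute
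    $\WLPO$, and hence each refutes division by every $n \ge 2$. In
    particular, division fails in the effective topos, and so dependent
    choice doesn't help to prove it.
  \end{enumerate}
\end{examples}

\section{Strictness of the implications} \label{strict}

We now work classically. By Corollary~\ref{markov}, any model that
separates division from $\LPO$ or from $\WLPO$ has to violate Markov's
principle. We achieve this with a non-principal ultrafilter $\UU$
on~$\N$, fixed throughout this section.

\begin{defi}
  The \emph{graph} of a bijection
  $\varphi \colon X \times n \to Y \times n$ has vertex set $X+Y$, and
  one edge between $x$ and $y$ for each equation $\varphi(x,i)=(y,j)$.
  A function $h \colon X \to Y$ is \emph{bounded} if there is
  $d \in \N$ such that every $x \in X$ is joined to $h(x)$ by a path of
  length at most~$d$.
\end{defi}

The graph is bipartite and $n$-regular, and the edges at each vertex
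are numbered by the elements of~$n$. The two toposes differ in whether
bounded bijections are available.

\subsection{Division without LPO}

Let $Z$ be the space $\N \cup \{\UU\}$ in which the natural numbers are
isolated and the neighbourhoods of $\UU$ are the sets $V \cup \{\UU\}$
with $V \in \UU$.

\begin{thm} \label{model:1}
  In the topos of sheaves on $Z$, the statement $\Div_n$ holds for
  every $n \ge 2$ and $\LPO$ fails.
\end{thm}
\begin{proof}
  The continuous map $\alpha$ with $\alpha(p)=p$ for $p \in \N$ and
  $\alpha(\UU)=\infty$ is a global element of $\Ninf$. The truth value
  of ``$\alpha$ is finite'' is the open set~$\N$, and that of
  $\alpha=\infty$ is empty. So $\LPO$ fails.

  Let $X$ and $Y$ be sheaves on an open set $W$, and let
  $\varphi \colon X \times n \to Y \times n$ be an isomorphism. For
  each $p \in W \cap \N$, choose a perfect matching in the graph of the
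  bijection $\varphi_p$ of stalks, by Theorem~\ref{konig}. Recording
  the number of the chosen edge at each vertex, we get functions
  $m_p \colon X_p \to n$ and $m'_p \colon Y_p \to n$ such that
  \[
    (*) \qquad \varphi_p(x,i)=(y,j) \implies
    \bigl( m_p(x)=i \iff m'_p(y)=j \bigr).
  \]
  Suppose that $\UU \in W$. If $x$ is a section of $X$ near $\UU$, then
  $p \mapsto m_p(x_p)$ has finitely many values, and so is constant on
  a member of~$\UU$. This constant depends only on the germ $x_\UU$,
  and we take it as the value of $m_\UU(x_\UU)$. Define $m'_\UU$ in the
  same way. Then $(*)$ also holds for $p=\UU$, because an equation
  between germs holds on a neighbourhood.

  By construction, $p \mapsto m_p(x_p)$ is locally constant for every
  section~$x$. So the functions $m_p$ form a morphism
  $m \colon X \to n$, and similarly we get $m' \colon Y \to n$.
  By~$(*)$, the morphism that sends $x$ to the first component of
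  $\varphi(x,m(x))$ is inverse to the one that sends $y$ to the first
  component of $\varphi^{-1}(y,m'(y))$.
\end{proof}

\subsection{WLPO without division}

To rule out the matchings used above, we pass to a topos in which the
relevant maps are Borel. This is compatible with $\WLPO$, because
equality with $\infty$ is a Borel condition. Marks~\cite{marks} deduces
from Theorem~\ref{marks} that Borel perfect matchings needn't exist,
and the same argument excludes bounded bijections.

\begin{lem} \label{borel}
  There are standard Borel spaces $A$ and $B$ and a Borel bijection
  $\varphi \colon A \times n \to B \times n$ for which no Borel
  bijection $A \to B$ is bounded.
\end{lem}
\begin{proof}
  Let $\Gamma$ and $\Delta$ be cyclic groups of order $n$ with
  generators $\gamma$ and $\delta$, and let
  $E=\operatorname{Free}(\N^{\Gamma*\Delta})$. Fix a Borel linear order
  on~$E$, and let $A$ and $B$ consist of the least elements of the
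  $\Gamma$-orbits and of the $\Delta$-orbits respectively. The maps
  $(a,i) \mapsto \gamma^i a$ and $(b,j) \mapsto \delta^j b$ are Borel
  bijections onto~$E$, and we let $\varphi$ be the first followed by
  the inverse of the second. The edges of the graph of $\varphi$ are
  thus the elements of~$E$. The edges at a vertex in $A$ form a
  $\Gamma$-orbit and those at a vertex in $B$ form a $\Delta$-orbit,
  and all orbits arise in this way.

  Suppose that $h \colon A \to B$ is a Borel bijection with bound~$d$.
  For each $a \in A$, take the shortest path from $a$ to $h(a)$ whose
  sequence of edge numbers is lexicographically least. For $e \in E$,
  let $w(e)$ be the number of times these paths traverse $e$ from $A$
  to $B$, minus the number of times they traverse it from $B$ to~$A$.
  Only the finitely many paths that start within distance $d$ of $e$
  contribute, and so $w \colon E \to \Z$ is well defined and Borel.
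  Exactly one path starts at each vertex in $A$ and exactly one ends at
  each vertex in~$B$, and a path that passes through a vertex
  contributes zero to the sum of $w$ over the edges at that vertex.
  Hence the sum of $w$ over any $\Gamma$-orbit or $\Delta$-orbit
  is~$1$.

  It follows that the Borel set $\{e \in E \mid w(e) \ge 1\}$ meets
  every $\Delta$-orbit and, because $n \ge 2$, contains no
  $\Gamma$-orbit. This contradicts Theorem~\ref{marks}.
\end{proof}

Let $\EE$ be the topos of sheaves on the essentially small category of
standard Borel spaces and Borel maps, with the finite Borel partitions
as covers. The Yoneda embedding $\yon$ takes values in $\EE$, is full
and faithful, and preserves limits and finite coproducts. The global
sections functor of $\EE$ is evaluation at the one-point space. It
preserves limits, and it also preserves colimits, because the only
covering sieve on that space is the maximal one.

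Write $K^* = K^\N/\UU$ for the ultrapower of a set~$K$, and define
$F \colon \EE \to \Set$ by
\[
  F(H) = \EE(1,H)^*.
\]
This functor preserves finite limits, finite coproducts and
$\aleph_1$-filtered colimits, because both global sections and the
ultrapower do. For a standard Borel space $A$ we have
$F(\yon A)=A^*$. Let $\GG$ be the gluing of $F$, as in
Section~\ref{gluing}.

\begin{thm} \label{model:2}
  In the topos $\GG$, the principle $\WLPO$ holds and $\Div_n$ fails
  for every $n \ge 2$.
\end{thm}
\begin{proof}
  In any Grothendieck topos, and also in standard Borel spaces, $\Ninf$
  is the limit of the finite objects $\{0,\dots,k\}$ under the
  truncation maps. The functor $j_*$ preserves limits, being a right
  adjoint, and it preserves finite coproducts because $F$ does. Hence
  the object $\Ninf$ of $\GG$ is
  \[
    j_*\yon(\N + \{\infty\}) \cong j_*\yon(\N) + 1,
  \]
  where the second summand is the point $\infty$. So this point is a
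  complemented subobject, which is what $\WLPO$ asserts.

  Now let $A$, $B$ and $\varphi$ be as in Lemma~\ref{borel}, and
  consider the graph of the induced bijection
  $\varphi^* \colon A^* \times n \to B^* \times n$. Assign distinct
  non-zero cardinals to its connected components, and write $\kappa(c)$
  for the cardinal assigned to the component of a vertex~$c$. Let
  \begin{align*}
    R  &= \{(a,\xi) \mid a \in A^*,\ \xi<\kappa(a)\}, &
    X  &= (R,\yon A,\pi), \\
    R' &= \{(b,\xi) \mid b \in B^*,\ \xi<\kappa(b)\}, &
    Y  &= (R',\yon B,\pi'),
  \end{align*}
  where $\pi$ and $\pi'$ are the first projections. If
  $\varphi^*(a,i)=(b,j)$ then $\kappa(a)=\kappa(b)$, and so
  $((a,\xi),i) \mapsto ((b,\xi),j)$ defines a bijection
  $R \times n \to R' \times n$ over $\varphi^*$. Together with
  $\yon\varphi$, this gives $X \times n \cong Y \times n$ in~$\GG$.

  Suppose that $I=\Iso(X,Y)$ covers the terminal object. Then the first
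  component of $I$ has an element~$r$. The second component of $I$ is
  $\Iso(\yon A,\yon B)$, because the projection to $\EE$ is logical,
  and its global sections are the Borel bijections $A \to B$. So $r$
  lies over an element of $F(\Iso(\yon A,\yon B))$ represented by a
  sequence $(h_p)_{p \in \N}$ of Borel bijections. Let
  $h \colon A^* \to B^*$ be the bijection induced by this sequence. The
  evaluation morphisms $I \times X \to Y$ and $I \times Y \to X$, with
  $r$ as the first argument, give mutually inverse functions between
  $R$ and $R'$ that lie over $h$ and $h^{-1}$. Comparing the
  cardinalities of the fibres, we get $\kappa(h(a))=\kappa(a)$. That
  is, $a$ and $h(a)$ lie in the same component, for every $a \in A^*$.

  On the other hand, no $h_p$ is bounded, and so for each $p$ there is
  $a_p \in A$ that isn't joined to $h_p(a_p)$ by any path of length at
  most~$p$. Let $a \in A^*$ be represented by the sequence $(a_p)$. A
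  path of length $d$ from $a$ to $h(a)$ gives paths of length $d$ from
  $a_p$ to $h_p(a_p)$ for all $p$ in some member of $\UU$, and hence
  for some $p \ge d$. This is a contradiction.
\end{proof}

\section{Technical remarks and further work} \label{technical}

\subsection{Different divisors}

It is immediate that $\Div_{mn}$ is equivalent to the conjunction of
$\Div_m$ and $\Div_n$, so that only prime divisors matter. All of them
give the same principle under $\MP$, by Corollary~\ref{markov}, and
neither topos of Section~\ref{strict} distinguishes them. We don't know
whether $\Div_2$ and $\Div_3$ are equivalent in general.

\subsection{Arbitrary injections}

Tarski~\cite{tarski} also proved that an injection
$X \times n \to Y \times n$ gives rise to an injection $X \to Y$.
Lemma~\ref{remove} derives this from $\LPO$ when the given injection is
complemented. This hypothesis is used to decide which cards are to be
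traded, and we haven't determined the strength of the statement without
it.

\subsection{Sets with decidable equality}

The sets of Section~\ref{lower} depend on undecidable equality in two
ways: the rows are indexed by $\Ninf$, and neighbours are identified
according to~$P$. Hence Theorem~\ref{thm:lower} gives no lower bound
for the restriction of $\Div_n$ to sets with decidable equality.

\section{Concluding remark on the role of choice} \label{conclusion}

There are two classical ways of dividing by~$n$. One chooses a perfect
matching, and moves each element along a single edge of the graph. The
other avoids choice, and in exchange lets elements travel arbitrarily
far in search of their partners. Classically the second way has no
cost, and this is why Bernstein's theorem is remembered as a result
that doesn't need choice.

Constructively it does have a cost, because Markov's principle is
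needed to conclude that a search which can't go on for ever comes to an
end. The toposes of Section~\ref{strict} show what happens when this
principle is absent. In the first, division survives because the
matchings supplied by choice can be imported. In the second, only Borel
maps can be imported, and division fails.

\end{document}
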